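\documentclass[11pt]{amsart}

\usepackage{amssymb,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\smsh}{\wedge}
\newcommand{\Smsh}{\bigwedge}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pos}{pos}
\newcommand{\spectra}{\mathsf{Spec}}
\newcommand{\Op}{\mathsf{Operad}}
\newcommand{\Pre}{\mathsf{PreCooperad}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\w}{\bar{w}}

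\begin{document}

\title{A short proof of bar-cobar duality for operads of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ching's theorem that the cobar construction is the right adjoint of a Quillen equivalence between reduced operads of spectra and pre-cooperads. The unit of the adjunction makes sense for any presheaf of spectra on the poset of trees with a given set of leaves. For a free presheaf it is equivalent to the map $E \to \Omega^m\Sigma^m E$, and the presheaf underlying a cofibrant operad has a finite filtration with free quotients. To compare the left adjoint with the bar construction, we allow the edges of a tree to have negative length. The proof uses no $W$-construction, no modules or comodules, and no Bousfield localization.
\end{abstract}

\maketitle

Ginzburg and Kapranov \cite{GK} and Getzler and Jones \cite{GJ} showed that a reduced operad of chain complexes can be recovered, up to quasi-isomorphism, from its bar construction. Topological versions of the bar construction $B$ are due to Salvatore \cite{Sal} and Ching \cite{Ch05}, and in \cite{Ch12} Ching proved the corresponding duality theorem for spectra. The purpose of this paper is to give a simpler proof of that theorem.

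\begin{thm*}[Ching]
There is a Quillen equivalence
\[ \BB : \Op \rightleftarrows \Pre : C \]
with the following properties:
\begin{itemize}
 \item its source is the projective model category of reduced operads of spectra;
 \item the reduced cooperads form a full subcategory of the model category $\Pre$, and each pre-cooperad is weakly equivalent to one of them;
 \item the right adjoint $C$ restricts to the cobar construction on cooperads;
 \item the left derived functor of $\BB$ is naturally weakly equivalent to the bar construction $B$.
\end{itemize}
\end{thm*}

Here, as in \cite{Ch12}, the bar construction is to be applied to termwise-cofibrant operads. Our categories, functors and model structures are those of \cite{Ch12}, but we use none of the results of that paper.

Ching's proof constructs a map $WP \to CBP$ out of the Boardman-Vogt resolution of an operad $P$. That map is shown to be a weak equivalence by two inductions, one over truncations of right $P$-modules, using two-sided bar and cobar constructions, and one over truncations of $P$. A dual resolution and a second comparison map then deal with the composite $BC$. Heuts \cite[Theorem 3.4]{Heuts} has outlined a version of the module argument for $\infty$-categories, and Blans and Blom \cite[Theorem 4.2.4]{BB} prove a more general $\infty$-categorical statement. Heuts's outline is brief, but it takes as input Lurie's bar-cobar adjunction \cite[\S5.2]{HA} and its extension to modules and comodules. Its conclusion concerns coalgebras in an $\infty$-category of symmetric sequences, so further comparisons would be needed to reach the Theorem.

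We work directly with the unit $P \to C\BB P$. Weak equivalences of pre-cooperads are by definition detected by $C$, so the Quillen equivalence amounts to the claim that this one map is a weak equivalence for cofibrant $P$. At a finite set $I$, the unit depends only on the presheaf that $P$ determines on the finite poset of $I$-trees, and both its source and its target are exact functors of that presheaf. We may therefore replace the presheaf by one freely generated by a spectrum $E$ at a single tree $V$. The functor $\BB$ sends this to a diagram that is contractible except at $V$, and the unit becomes
\[ E \to \Omega^{m}\Sigma^{m}E, \]
where $m$ is the number of vertices of $V$. This calculation takes the place of all the steps listed above.

It remains to relate $\BB$ to $B$. These functors are given by coends with the same spaces $\w(T;U)$, with the two variables exchanged. Allowing edge lengths of either sign produces spaces that are symmetric in $T$ and $U$, and hence maps of pre-cooperads $\BB P \leftarrow DP \to BP$. Each of these maps just collapses half of a circle in each coordinate.

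The closest earlier work in method is that of Hoffbeck and Moerdijk \cite{HM}. They prove, by explicit calculation, a bar-cobar duality for arbitrary presheaves of chain complexes on trees, and they compute the homology of the representable presheaves. The idea that the duality is a property of the category of trees is taken from them. It is foreshadowed by the interpretation in terms of Verdier duality in \cite[\S3.5]{GK}; see also \cite{LV}. The spaces $\w(T;U)$, and the use of their contractibility, come from \cite{Ch12}. What we add is the reduction of Ching's unit map to free presheaves, the functor $D$, and a direct construction of the model structure.

\subsection*{Summary of the paper}

In \S\ref{sec:trees} we show that a cofibrant operad determines cofibrant presheaves on trees. The main calculation is Theorem \ref{thm:unit} in \S\ref{sec:unit}. In \S\ref{sec:pre} we set up the adjunction and compare $\BB$ with $B$. We deduce the Theorem in \S\ref{sec:main}, together with the description of the homotopy category in terms of quasi-cooperads. The model category axioms for pre-cooperads are checked in \S\ref{sec:model}.

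\section{Operads of spectra and presheaves on trees} \label{sec:trees}

Let $\spectra$ be the category of $S$-modules of \cite{EKMM}, whose objects we call \emph{spectra}. We use the following standard properties; see \cite[Chapters I--III and VII]{EKMM}.
\begin{itemize}
 \item[(S1)] $\spectra$ is a cofibrantly generated topological model category in which every object is fibrant. It is closed symmetric monoidal and satisfies the pushout-product axiom. We write $K \smsh E$ and $\Map(K,E)$ for the tensor and cotensor with a based space $K$. There are coherent isomorphisms $(K \smsh E) \smsh (K' \smsh E') \cong (K \smsh K') \smsh (E \smsh E')$.
 \item[(S2)] $\spectra$ is stable, and weak equivalences are detected by homotopy groups. In particular, $E \to \Map(S^m,S^m \smsh E)$ is a weak equivalence for cofibrant $E$, and a cofibration $E' \to E$ of cofibrant spectra gives a homotopy-fibre sequence $E' \to E \to E/E'$.
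 \item[(S3)] If $E$ is the domain of a generating cofibration or generating trivial cofibration, and $K$ is a finite based CW complex, then $\Hom(K \smsh E,-)$ preserves colimits of sequences of cofibrations.
\end{itemize}
A \emph{homotopy-fibre sequence} is a pair of maps with trivial composite for which the induced map from the first object to the homotopy fibre of the second map is a weak equivalence. From now on, label sets $I$ are finite with $|I| \geq 2$; we call $|I|$ the \emph{arity}. A reduced operad or cooperad carries no information in arity $1$, so we omit that term.

\begin{definition}[Trees] \label{def:trees}
An \emph{$I$-tree} is a set $T$ of subsets of $I$, each with at least two elements, such that $I \in T$ and any two members of $T$ are nested or disjoint. The $I$-trees form a finite poset $\T(I)$ under inclusion. Its least element is the \emph{corolla} $\tau_I = \{I\}$. This is the usual poset of isomorphism classes of rooted trees with leaves labelled by $I$, in which a vertex, or its outgoing edge, is recorded by the set of leaves above it. Deleting a member of $T$ contracts an edge.

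For a vertex $u$ of a tree $U$, let $I_u$ be the set of maximal elements among the proper subsets of $u$ that are singletons or belong to $U$. These are the incoming edges of $u$. Suppose that $U \subseteq T$. Each $e \in T$ lies in a smallest $u \in U$, and is then a union of at least two members of $I_u$. The sets $e$ assigned to $u$ in this way form an $I_u$-tree $T_u$. Thus $T \cong \coprod_{u \in U} T_u$, and we have an isomorphism of posets
\begin{equation} \label{eq:product}
 \{ T \in \T(I) \mid T \supseteq U \} \cong \prod_{u \in U} \T(I_u).
\end{equation}
If $U \neq \tau_I$, then $|I_u| < |I|$ for every $u \in U$.
\end{definition}

\begin{definition}[Operads and cooperads] \label{def:operad}
A \emph{symmetric sequence} is a functor $A$ from label sets and bijections to $\spectra$. For an $I$-tree $U$ we put $A(U) := \Smsh_{u \in U} A(I_u)$. A \emph{reduced operad} is a symmetric sequence $P$ with maps $\gamma_U: P(U) \to P(I)$, natural in bijections, such that $\gamma_{\tau_I}$ is the identity and
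\[ \gamma_U = \gamma_V \circ \Smsh_{v \in V} \gamma_{U_v} \qquad \text{for $V \subseteq U$}. \]
The maps $\Smsh_v \gamma_{U_v}: P(U) \to P(V)$ then define a functor $P(-): \T(I)^{op} \to \spectra$. A \emph{reduced cooperad} $Q$ is defined by reversing the arrows, and gives functors $Q(-): \T(I) \to \spectra$.

We give the category $\Op$ of reduced operads the projective model structure \cite[Appendix]{AC}, whose weak equivalences and fibrations are the termwise ones. We write $\tilde{P} \to P$ for a functorial cofibrant replacement.
\end{definition}

\begin{definition}[Diagrams and presheaves] \label{def:diagrams}
We call a covariant functor on $\T(I)$ a \emph{diagram}, and a contravariant functor to $\spectra$ a \emph{presheaf}. For a tree $V$, the \emph{free diagram} $F_VE$ has value $E$ at the trees containing $V$, and the \emph{free presheaf} $F^VE$ has value $E$ at the trees contained in $V$. All their other values are $*$.

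Given a diagram $h$ of based spaces, a presheaf $X$ and a diagram $Y$ of spectra, we have a coend and an end
\[ h \smsh_{\T(I)} X = h(U) \smsh_{U \in \T(I)} X(U), \qquad \Map_{\T(I)}(h,Y) = \Map_{T \in \T(I)}(h(T),Y(T)). \]
By the Yoneda lemma,
\[ h \smsh_{\T(I)} F^VE \cong h(V) \smsh E, \quad F_VK \smsh_{\T(I)} X \cong K \smsh X(V), \quad \Map_{\T(I)}(F_VK,Y) \cong \Map(K,Y(V)). \]
We say that $h$ is \emph{cellular} if it is built from $*$ by finitely many pushouts of maps $F_V(S^{m-1}_+ \to D^m_+)$. We say that $X$ is \emph{cofibrant} if, for each tree $V$, the latching map
\[ L_VX := \colim_{U \supsetneq V} X(U) \to X(V) \]
is a cofibration.
\end{definition}

The next two lemmas are standard facts about diagrams on a finite poset.

\begin{lemma} \label{lem:filtration}
A cofibrant presheaf $X$ has a finite filtration $* = X^0 \to \dots \to X^N = X$ by termwise cofibrations, in which each quotient $X^j/X^{j-1}$ has the form $F^VE$ with $E$ cofibrant. If $h$ is a diagram of based CW complexes, then $h \smsh_{\T(I)} X^{j-1} \to h \smsh_{\T(I)} X^j$ is a cofibration of cofibrant spectra with quotient $h(V) \smsh E$.
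\end{lemma}
\begin{proof}
List the $I$-trees as $V_1,\dots,V_N$ in order of non-increasing cardinality. Let $X^j(U)$ be the colimit of the $X(V_i)$ with $i \leq j$ and $V_i \supseteq U$, and write $V = V_j$. In passing from $j-1$ to $j$ nothing changes unless $U \subseteq V$. In that case we adjoin the object $X(V)$, which receives maps from the terms indexed by the trees strictly containing $V$, and maps to no other term. So $X^{j-1} \to X^j$ is a pushout of $F^V(L_VX \to X(V))$, and its coend with $h$ is a pushout of $h(V) \smsh (L_VX \to X(V))$. Take $E = X(V)/L_VX$.
\end{proof}

\begin{lemma} \label{lem:invariance}
Let $h$ be a diagram of based CW complexes on $\T(I)$.
\begin{enumerate}
 \item If $h$ is cellular, then $\Map_{\T(I)}(h,-)$ takes termwise fibrations, weak equivalences and homotopy-fibre sequences to fibrations, weak equivalences and homotopy-fibre sequences.
 \item If $h$ is cellular, then $h \smsh_{\T(I)} -$ takes termwise weak equivalences of termwise-cofibrant presheaves to weak equivalences of cofibrant spectra.
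 \item If $X$ is a cofibrant presheaf, then $- \smsh_{\T(I)} X$ takes termwise homotopy equivalences between diagrams of based CW complexes to weak equivalences of cofibrant spectra.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h''$ is obtained from $h'$ by attaching an $m$-cell at $V$. Then $\Map_{\T(I)}(h'',Y) \to \Map_{\T(I)}(h',Y)$ is a fibration with fibre $\Map(S^m,Y(V))$. For termwise-cofibrant $X$, the map $h' \smsh_{\T(I)} X \to h'' \smsh_{\T(I)} X$ is a cofibration with quotient $S^m \smsh X(V)$. Induction and the five lemma give (2) and the claim in (1) about weak equivalences. The same induction over the filtration of Lemma \ref{lem:filtration} gives (3).

The functor in (1) commutes with homotopy fibres, so it also preserves homotopy-fibre sequences. Finally, let $i$ be a trivial cofibration of spectra. For cellular $h$, the map $h \smsh i$ is a finite composite of pushouts of maps $F_V(i')$, where $i'$ is the pushout-product of $i$ with some $S^{m-1}_+ \to D^m_+$. Hence $h \smsh i$ lifts against termwise fibrations, and the claim about fibrations follows by adjunction.
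\end{proof}

The following is all that we need to know about cofibrant operads.

\begin{prop} \label{prop:cofibrant}
If $P$ is a cofibrant reduced operad, then the presheaf $P(-)$ on $\T(I)$ is cofibrant for every $I$. In particular, $P$ is termwise-cofibrant.
\end{prop}
\begin{proof}
For an operad $R$, the spectrum $LR(I) := \colim_{U \neq \tau_I} R(U)$ depends only on the part of $R$ in arities less than $|I|$. By Definition \ref{def:operad}, to extend an operad given in arities less than $n$ to arity $n$ is to choose spectra $R(I)$ and maps $LR(I) \to R(I)$, functorially in bijections of $n$-element sets. We can therefore build a map of operads $R \to P$ inductively, by factoring $LR(I) \to LP(I) \to P(I)$ functorially as a cofibration $LR(I) \to R(I)$ followed by a trivial fibration. Since $P$ is cofibrant, the trivial fibration $R \to P$ has a section. So $P(-)$ is a retract of $R(-)$, and it is enough to show that $R(-)$ is cofibrant.

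Fix a tree $V$. For $U \supseteq V$ we have $R(U) \cong \Smsh_{v \in V} R(U_v)$, and $U \neq V$ exactly when some $U_v$ is not a corolla. Since the smash product preserves colimits in each variable, \eqref{eq:product} identifies the latching map at $V$ with the iterated pushout-product of the cofibrations $LR(I_v) \to R(I_v)$ for $v \in V$. This is a cofibration by (S1). The last claim follows from Lemma \ref{lem:filtration}.
\end{proof}

\section{The cobar-bar construction for a presheaf} \label{sec:unit}

In this section the set $I$ is fixed, and no operads appear. We consider real vectors $x = (x_e)$ indexed by the subsets $e \subseteq I$, and think of $x_e$ as the length of the edge $e$. We write $\pos(x) := \{e \mid x_e > 0\}$. A superscript $+$ denotes the one-point compactification, based at infinity.

\begin{definition}[Spaces of edge lengths] \label{def:w}
For $I$-trees $T$ and $U$, put
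\[ \w(T;U) := \{ x \geq 0 \mid U \subseteq \pos(x) \subseteq T \}^+, \qquad \w(T) := \w(T;\tau_I), \qquad S^U := \w(U;U). \]
The space $\w(T;U)$ is a covariant functor of both variables: a vector is sent to itself if it lies in the target, and otherwise to the basepoint. Enlarging $T$ gives a closed inclusion, and enlarging $U$ gives the collapse onto an open subset. If $U \nsubseteq T$, then $\w(T;U) = *$. If $U \subseteq T$, then
\[ \w(T;U) \cong \Smsh_{e \in U} (0,\infty)^+ \smsh \Smsh_{e \in T \setminus U} [0,\infty)^+. \]
Thus $S^U$ is a sphere of dimension $|U|$, and \emph{$\w(T;U)$ is contractible unless $T = U$}.

The diagram $\w(-;U)$ is cellular. It has one open cell $\{x \geq 0 \mid \pos(x) = V\}$ for each tree $V \supseteq U$. That cell lies in $\w(T;U)$ exactly when $T \supseteq V$, and it is attached, along the boundary of the cube $[0,\infty]^V$, to the basepoint and the cells of smaller trees.
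\end{definition}

\begin{remark} \label{rem:same}
Identify $[0,\infty]$ with $[0,1]$. Then $\w(T)$ is the cube of edge lengths of $T$, modulo the faces on which some edge has length $1$ or the root edge has length $0$, and $\w(T;U) \cong \Smsh_{u \in U} \w(T_u)$ for $U \subseteq T$. These are the realizations of the simplicial sets with the same names in \cite{Ch12}, and also of their reverses. Simplicial sets act on $\spectra$ through their realizations, so the functors defined below agree with those of \cite{Ch12}.
\end{remark}

\begin{definition}[The unit map] \label{def:unit}
For a presheaf $X$ and a diagram of spectra $Y$, define a diagram $\BB X$ and a spectrum $CY$ by
\[ \BB X(T) := \w(T;U) \smsh_{U \in \T(I)} X(U), \qquad CY := \Map_{T \in \T(I)}(\w(T),Y(T)). \]
The term $U = \tau_I$ of the coend gives maps $\iota_T: \w(T) \smsh X(\tau_I) \to \BB X(T)$, natural in $T$. These are adjoint to a map, natural in $X$,
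\[ \eta_X: X(\tau_I) \to C\BB X. \]
\end{definition}

Since $\w(-)$ is cellular, Lemma \ref{lem:invariance}(1) applies to $C$.

\begin{lemma} \label{lem:concentrated}
Let $V$ be an $I$-tree, and let $Y$ be a diagram such that $Y(T)$ is weakly contractible for $T \neq V$ and equal to $*$ for $T \subsetneq V$. Then evaluation at $V$ induces a weak equivalence
\[ CY \to \Map(S^V,Y(V)). \]
\end{lemma}
\begin{proof}
Let $Y'$ be the diagram with value $Y(V)$ at $V$ and $*$ elsewhere. By hypothesis the projection $Y \to Y'$ is a map of diagrams and a termwise weak equivalence, so $CY \to CY'$ is a weak equivalence. The only nontrivial term in the end $CY'$ is $\Map(\w(V),Y(V))$, and naturality imposes vanishing on $\w(T)$ for each $T \subsetneq V$. The quotient of $\w(V)$ by the union of these subcomplexes is $S^V$. Hence $CY' \cong \Map(S^V,Y(V))$.
\end{proof}

\begin{theorem} \label{thm:unit}
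For every cofibrant presheaf $X$, the map $\eta_X: X(\tau_I) \to C\BB X$ is a weak equivalence.
\end{theorem}
\begin{proof}
First let $X = F^VE$ with $E$ cofibrant. Then $X(\tau_I) = E$ and $\BB X(T) = \w(T;V) \smsh E$, so Lemma \ref{lem:concentrated} applies to $\BB X$. The map $\iota_V$ is induced by the quotient map $\w(V) \to S^V$. Therefore the composite
\[ E \xrightarrow{\;\eta_X\;} C\BB X \xrightarrow{\;\sim\;} \Map(S^V,S^V \smsh E) \]
is adjoint to the identity of $S^V \smsh E$. It is a weak equivalence by (S2), and so $\eta_X$ is one.

For general $X$, consider a stage $X^{j-1} \to X^j \to F^VE$ of the filtration in Lemma \ref{lem:filtration}. By that lemma and (S2), both this sequence and its image under $\BB$ are termwise homotopy-fibre sequences. By Lemma \ref{lem:invariance}(1), the rows of
\[ \begin{CD}
 X^{j-1}(\tau_I) @>>> X^j(\tau_I) @>>> E \\
 @V{\eta}VV @V{\eta}VV @V{\eta}V{\sim}V \\
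 C\BB X^{j-1} @>>> C\BB X^j @>>> C\BB F^VE
\end{CD} \]
are then homotopy-fibre sequences. The theorem follows by induction on $j$ and the five lemma.
\end{proof}

\section{Pre-cooperads and the two bar constructions} \label{sec:pre}

We now let $I$ vary and add the multiplicative structure. Pre-cooperads, the functors $\BB$ and $C$, and their adjunction are due to Ching \cite[\S3]{Ch12}.

\begin{definition}[Pre-cooperads] \label{def:pre}
Let $\Tree$ be the category of $I$-trees for all $I$, in which a morphism from an $I$-tree $T$ to an $I'$-tree $T'$ is a bijection $\sigma: I \to I'$ with $\sigma T \subseteq T'$. A \emph{pre-cooperad} is a functor $Q: \Tree \to \spectra$ with maps
\[ m_{U,T}: \Smsh_{u \in U} Q(T_u) \to Q(T) \qquad \text{for $U \subseteq T$}, \]
natural in $T$ and in bijections, such that $m_{\tau_I,T}$ is the identity and
\[ m_{U,T} = m_{V,T} \circ \Smsh_{v \in V} m_{U_v,T_v} \qquad \text{for $V \subseteq U \subseteq T$}. \]
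The morphisms of the category $\Pre$ are the natural transformations that commute with these maps. When $U$ has two vertices, $m_{U,T}$ is a grafting map $Q(T') \smsh Q(T'') \to Q(T' \cup_i T'')$, and the other $m_{U,T}$ are iterates of these. So it is equivalent to give only the grafting maps and require them to be associative, as is done in \cite{Ch12}.
\end{definition}

\begin{example} \label{ex:cooperad}
A reduced cooperad $Q$ gives a pre-cooperad $T \mapsto Q(T)$ in which the $m_{U,T}$ are the isomorphisms that regroup the factors. Conversely, a pre-cooperad with invertible $m_{U,T}$ arises in this way, up to isomorphism, from the cooperad with terms $Q(\tau_I)$ and decomposition maps
\[ Q(\tau_I) \to Q(T) \cong \Smsh_{t \in T} Q(\tau_{I_t}). \]
A morphism between two such pre-cooperads commutes with the $m_{T,T}$, so is determined by its values on corollas. Naturality in $T$ says exactly that those values form a map of cooperads. Hence the reduced cooperads form a full subcategory of $\Pre$.
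\end{example}

\begin{definition}[Edges of either sign] \label{def:d}
For $I$-trees $T$ and $U$, put
\[ d(T;U) := \{ x \mid \pos(x) \subseteq T, \ \pos(-x) \subseteq U \}^+. \]
The inclusions make this a covariant functor of both variables. Define maps
\begin{equation} \label{eq:span}
 \w(T;U) \xleftarrow{\;p\;} d(T;U) \xrightarrow{\;q\;} \w(U;T)
\end{equation}
by $p(x) = x$ if $U \subseteq \pos(x)$, and $q(x) = -x$ if $T \subseteq \pos(-x)$, with all other points sent to the basepoint. It is immediate from these formulas that $p$ and $q$ are natural in $T$ and $U$.
\end{definition}

\begin{lemma} \label{lem:span}
The maps $p$ and $q$ are based homotopy equivalences.
\end{lemma}
\begin{proof}
The map $p$ is the smash product, over $e \in T \cup U$, of the following maps:
\[ \begin{array}{ll}
 \text{the collapse } (-\infty,\infty)^+ \to (0,\infty)^+ & \text{for $e \in T \cap U$;} \\
 \text{the identity of } [0,\infty)^+ & \text{for $e \in T \setminus U$;} \\
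 \text{the map } (-\infty,0]^+ \to * & \text{for $e \in U \setminus T$.}
\end{array} \]
Each is a based homotopy equivalence. The case of $q$ follows using the homeomorphism $d(T;U) \cong d(U;T)$ given by $x \mapsto -x$.
\end{proof}

\begin{definition}[Bar constructions] \label{def:bar}
For a reduced operad $P$ and an $I$-tree $T$, define
\begin{align*}
 \BB P(T) &:= \w(T;U) \smsh_{U \in \T(I)} P(U), \\
 DP(T) &:= d(T;U) \smsh_{U \in \T(I)} P(U), \\
 BP(T) &:= \w(U;T) \smsh_{U \in \T(I)} P(U).
\end{align*}
Write $h(T;U)$ for any one of the three spaces in \eqref{eq:span}, and $H(T)$ for the corresponding coend. Relabelling makes $H$ a functor on $\Tree$. If $V$ is a tree contained in both $T$ and $U$, we can group the coordinates $x_e$ according to the smallest $v \in V$ that contains $e$. This gives an isomorphism
\[ \Smsh_{v \in V} h(T_v;U_v) \cong h(T;U), \]
natural in $T,U \supseteq V$. Using \eqref{eq:product}, we define $m_{V,T}$ to be
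\[ \Smsh_{v \in V} H(T_v) \cong h(T;U) \smsh_{U \supseteq V} P(U) \to h(T;U) \smsh_{U \in \T(I)} P(U) = H(T). \]
On each term of the coend these maps only regroup coordinates and smash factors, so they satisfy the conditions of Definition \ref{def:pre}. The maps $p$ and $q$ act on one coordinate at a time, so they commute with regrouping. We obtain natural maps of pre-cooperads
\begin{equation} \label{eq:zigzag}
 \BB P \longleftarrow DP \longrightarrow BP.
\end{equation}

In the case of $BP$, the space $\w(U;T)$ is a point unless $U \supseteq T$. For $V \subseteq T$, the trees $U \nsupseteq V$ therefore contribute neither terms nor relations to the coend, and $m_{V,T}$ is an isomorphism. So $BP$ is a cooperad. Its terms are $\w(U) \smsh_{U \in \T(I)} P(U)$, and its decomposition maps are induced by the collapses $\w(U) \to \w(U;T) \cong \Smsh_{t \in T} \w(U_t)$. This is the bar construction of \cite{Sal,Ch05}, in the form used in \cite[\S2]{Ch12}.
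\end{definition}

\begin{prop} \label{prop:bar}
If $P$ is a cofibrant operad, then the maps \eqref{eq:zigzag} are termwise weak equivalences of termwise-cofibrant pre-cooperads. If $P$ is termwise-cofibrant, then $B\tilde{P} \to BP$ is a termwise weak equivalence.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem:invariance}(3), by Proposition \ref{prop:cofibrant} and Lemma \ref{lem:span}. For the second, each $\tilde{P}(U) \to P(U)$ is a smash product of weak equivalences of cofibrant spectra, so is itself such a map. Now apply Lemma \ref{lem:invariance}(2) to the cellular diagram $\w(-;T)$.
\end{proof}

We turn to the cobar construction. For a pre-cooperad $Q$, we have a symmetric sequence
\[ CQ(I) := \Map_{T \in \T(I)}(\w(T),Q(T)). \]
A map of symmetric sequences $\phi: A \to CQ$ is the same as a family of maps $\phi_T: \w(T) \smsh A(I) \to Q(T)$, natural on $\Tree$. Given such a family and trees $U \subseteq T$, define
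\[ \phi_{T,U}: \w(T;U) \smsh A(U) \cong \Smsh_{u \in U} \bigl( \w(T_u) \smsh A(I_u) \bigr) \to \Smsh_{u \in U} Q(T_u) \xrightarrow{m_{U,T}} Q(T). \]
For $U \nsubseteq T$ the source is $*$, and $\phi_{T,U}$ is the trivial map. These maps are natural in $T$, and Definition \ref{def:pre} gives
\begin{equation} \label{eq:mult}
 \phi_{T,U} = m_{V,T} \circ \Smsh_{v \in V} \phi_{T_v,U_v} \qquad \text{for $V \subseteq T \cap U$}.
\end{equation}
Suppose that $A$ is equipped with maps $\gamma_U: A(U) \to A(I)$, not necessarily associative. For $V \subseteq U$ and any $T$, consider the square
\begin{equation} \label{eq:square}
\begin{CD}
 \w(T;V) \smsh A(U) @>{1 \smsh \Smsh_v \gamma_{U_v}}>> \w(T;V) \smsh A(V) \\
 @VVV @VV{\phi_{T,V}}V \\
 \w(T;U) \smsh A(U) @>{\phi_{T,U}}>> Q(T).
\end{CD}
\end{equation}

\begin{lemma} \label{lem:squares}
If the squares \eqref{eq:square} commute whenever $V$ is a corolla, then they all commute.
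\end{lemma}
\begin{proof}
If $V \nsubseteq T$, the top left corner is $*$. Otherwise, smash together the squares for $\tau_{I_v} \subseteq U_v$ and $T_v$, over $v \in V$, compose with $m_{V,T}$, and use \eqref{eq:mult}.
\end{proof}

\begin{definition}[Cobar construction] \label{def:cobar}
Take $A = CQ$ and let $\phi$ be the identity. Define $\gamma_U: CQ(U) \to CQ(I)$ to be adjoint to the maps
\[ \w(T) \smsh CQ(U) \to \w(T;U) \smsh CQ(U) \xrightarrow{\phi_{T,U}} Q(T). \]
This choice makes \eqref{eq:square} commute when $V$ is a corolla, and hence for all $V$. Precomposing the general square with $\w(T) \to \w(T;V)$ and taking adjoints gives $\gamma_U = \gamma_V \circ \Smsh_v \gamma_{U_v}$. So $CQ$ is a reduced operad, and we have a functor $C: \Pre \to \Op$. When $Q$ is a cooperad, these are the formulas that define its cobar construction in \cite[\S2]{Ch12}.
\end{definition}

\begin{lemma} \label{lem:adjunction}
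The functor $\BB: \Op \to \Pre$ is left adjoint to $C$. The unit $P(I) \to C\BB P(I)$ is the map $\eta_{P(-)}$ of Definition \ref{def:unit}.
\end{lemma}
\begin{proof}
By Definition \ref{def:cobar}, a map of symmetric sequences $\phi: P \to CQ$ is a map of operads if and only if \eqref{eq:square} commutes whenever $V$ is a corolla. By Lemma \ref{lem:squares}, this holds if and only if the $\phi_{T,U}$ descend to maps on the coends $\phi^\#: \BB P(T) \to Q(T)$. In that case \eqref{eq:mult} says that $\phi^\#$ is a map of pre-cooperads, and we recover $\phi$ from $\phi_T = \phi^\# \iota_T$.

Conversely, let $f: \BB P \to Q$ be a map of pre-cooperads and put $\phi_T := f\iota_T$. For $U \subseteq T$, the canonical map $\w(T;U) \smsh P(U) \to \BB P(T)$ equals $m_{U,T} \circ \Smsh_u \iota_{T_u}$, so its composite with $f$ is $\phi_{T,U}$. Hence $\phi^\#$ exists and equals $f$. Taking $f$ to be the identity identifies the unit.
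\end{proof}

\section{The Quillen equivalence} \label{sec:main}

\begin{definition}[Weak equivalences and fibrations] \label{def:model}
A map $f: Q \to Q'$ of pre-cooperads is a \emph{$C$-equivalence} if $Cf$ is a weak equivalence of operads. It is a \emph{fibration} if $Q(T) \to Q'(T)$ is a fibration for every tree $T$.
\end{definition}

By Lemma \ref{lem:invariance}(1), termwise weak equivalences are $C$-equivalences, and $C$ preserves fibrations. The following result is proved in \S\ref{sec:model}, independently of the rest of this section.

\begin{prop} \label{prop:model}
The $C$-equivalences and the fibrations determine a model structure on $\Pre$, in which every object is fibrant.
\end{prop}

This is the $C$-model structure of \cite{Ch12}, since the two have the same weak equivalences and fibrations. We can now prove the Theorem. Example \ref{ex:cooperad} shows that the cooperads form a full subcategory, and $C$ extends the cobar construction by Definition \ref{def:cobar}. The remaining assertions are as follows.

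\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}
 \item The adjunction $\BB: \Op \rightleftarrows \Pre: C$ is a Quillen equivalence.
 \item For every reduced operad $P$, the value $\BB\tilde{P}$ of the left derived functor of $\BB$ is connected to $B\tilde{P}$ by a natural zigzag of termwise weak equivalences. If $P$ is termwise-cofibrant, it is so connected to $BP$.
 \item Every pre-cooperad is naturally weakly equivalent to a termwise-cofibrant cooperad.
\end{enumerate}
\end{theorem}
\begin{proof}
The functor $C$ preserves fibrations and weak equivalences, so it is right Quillen. Let $P$ be a cofibrant operad. The unit $\eta: P \to C\BB P$ is a weak equivalence by Lemma \ref{lem:adjunction}, Proposition \ref{prop:cofibrant} and Theorem \ref{thm:unit}. A map $f: \BB P \to Q$ is a weak equivalence exactly when $Cf$ is, and hence exactly when its adjoint $Cf \circ \eta$ is. This proves (1).

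Part (2) is Proposition \ref{prop:bar}. For (3), let $Q$ be a pre-cooperad and let $P \to CQ$ be the cofibrant replacement of $CQ$. By (1) and Proposition \ref{prop:bar}, we have weak equivalences
\[ Q \longleftarrow \BB P \longleftarrow DP \longrightarrow BP, \]
and $BP$ is a termwise-cofibrant cooperad.
\end{proof}

\begin{cor}
A termwise-cofibrant reduced operad $P$ is naturally weakly equivalent, as an operad, to $CBP$.
\end{cor}
\begin{proof}
Use the zigzag $P \leftarrow \tilde{P} \to C\BB\tilde{P} \leftarrow CD\tilde{P} \to CBP$.
\end{proof}

The Theorem is accompanied in \cite{Ch12} by a description of the homotopy category that does not mention $C$. We recover that too. The induction in part (1) below is Ching's.

\begin{definition}[Quasi-cooperads]
A pre-cooperad is a \emph{quasi-cooperad} if $m_{U,T}$ is a weak equivalence whenever $U$ has two vertices.
\end{definition}

\begin{prop} \label{prop:quasi}
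\leavevmode
\begin{enumerate}
 \item A map of termwise-cofibrant quasi-cooperads is a $C$-equivalence if and only if it is a weak equivalence at every corolla, and if and only if it is a termwise weak equivalence.
 \item The homotopy category of $\Pre$ is equivalent to the localization of the category of termwise-cofibrant quasi-cooperads at the termwise weak equivalences.
 \item Every cofibrant pre-cooperad is a quasi-cooperad.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that the map $f$ is a termwise weak equivalence in arities less than $|I|$, and let $Y$ be its termwise homotopy fibre on $\T(I)$. Each $T \neq \tau_I$ contains a tree $U$ with two vertices, and the maps $m_{U,T}$ show that $f$ is a weak equivalence at $T$. Lemma \ref{lem:concentrated}, with $V = \tau_I$, gives $CY \simeq \Omega Y(\tau_I)$. Thus $Cf$ is a weak equivalence at $I$ if and only if $f$ is one at $\tau_I$. The claim follows by induction on $|I|$.

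(2) For a pre-cooperad $Q$, let $P$ be the cofibrant replacement of $CQ$. By Proposition \ref{prop:bar}, $\BB P$ is a termwise-cofibrant quasi-cooperad. The natural $C$-equivalence $\BB P \to Q$ shows that, once $C$-equivalences are inverted, the functor $Q \mapsto \BB P$ is inverse to the inclusion. Now apply (1).

(3) If $Q$ is cofibrant, then $\BB P \to Q$ is a weak equivalence of cofibrant-fibrant objects, and hence a homotopy equivalence. The homotopies can be taken in the termwise path objects $\Map([0,1]_+,-)$ described in \S\ref{sec:model}. So each $\BB P(T) \to Q(T)$ is a homotopy equivalence of spectra. Smash products preserve these, so $Q$ is a quasi-cooperad because $\BB P$ is.
\end{proof}

\section{Proof of Proposition \ref{prop:model}} \label{sec:model}

We construct factorizations in one arity at a time, as for a Reedy model structure \cite[\S5.2]{Hovey}, and finish with Quillen's path object argument \cite[II.4]{Quillen}. The diagrams $\w^\Sigma \smsh E$ used below are versions of the objects at which Ching localizes in \cite[\S3]{Ch12}.

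Call a map a \emph{trivial fibration} if it is both a fibration and a $C$-equivalence. Let $\mathcal{R}$ stand for either the class of fibrations or the class of trivial fibrations. Write $\Tree_n \subseteq \Tree$ for the full subcategory of trees of arity $n$, and $Q_n$ for the restriction of a pre-cooperad $Q$ to $\Tree_n$. The definition of $\mathcal{R}$ makes sense for maps of functors $\Tree_n \to \spectra$, and a map $f$ of pre-cooperads lies in $\mathcal{R}$ exactly when every $f_n$ does.

\begin{lemma} \label{lem:factor-n}
Every map of functors $\Tree_n \to \spectra$ factors functorially as a map with the left lifting property against $\mathcal{R}$, followed by a map in $\mathcal{R}$.
\end{lemma}
\begin{proof}
Let $I = \{1,\dots,n\}$. For a diagram $h$ of finite based CW complexes on $\T(I)$, let $h^\Sigma$ be its left Kan extension to $\Tree_n$. Its value at a $J$-tree $T$ is the wedge of the spaces $h(\sigma T)$ over the bijections $\sigma: J \to I$, and
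\[ \Hom(h^\Sigma \smsh E,Y) \cong \Hom(E,\Map_{\T(I)}(h,Y)). \]
It follows that the fibrations are the maps with the right lifting property against all $(F_VS^0)^\Sigma \smsh j$, for $V \in \T(I)$ and $j$ a generating trivial cofibration of spectra. Since $C$ preserves fibrations, a fibration is trivial exactly when it also lifts against all $\w^\Sigma \smsh i$, for $i$ a generating cofibration.

All these test maps are termwise cofibrations, and so are the relative cell complexes built from them. An end over $\T(I)$ is a finite limit, so by (S3) maps out of their domains commute with colimits of sequences of termwise cofibrations. The small object argument \cite[Theorem 2.1.14]{Hovey} now gives the factorization.
\end{proof}

For a pre-cooperad $Q$ and an $I$-tree $T$ of arity $n$, put
\[ M_nQ(T) := \colim_{\tau_I \neq U \subseteq T} \ \Smsh_{u \in U} Q(T_u), \]
where for $V \subseteq U$ the map from the $U$-term to the $V$-term is $\Smsh_v m_{U_v,T_v}$. This is a functor on $\Tree_n$ that depends only on the part of $Q$ in arities less than $n$. By Definition \ref{def:pre}, to extend a pre-cooperad given in arities less than $n$ to arity $n$ is to choose a functor $Q_n$ and a natural map $M_nQ \to Q_n$. To extend a morphism $Q \to Q'$ is to choose a map $Q_n \to Q'_n$ compatible with $M_nQ \to M_nQ'$.

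\begin{lemma} \label{lem:factor}
The category $\Pre$ is complete and cocomplete. Every map in it factors functorially as a map with the left lifting property against $\mathcal{R}$, followed by a map in $\mathcal{R}$.
\end{lemma}
\begin{proof}
Limits are formed termwise. The colimit $Z$ of a system $Q^\alpha$ is defined inductively by taking $Z_n$ to be the pushout of
\[ \colim_\alpha Q^\alpha_n \longleftarrow \colim_\alpha M_nQ^\alpha \longrightarrow M_nZ. \]
Its universal property follows from the description of morphisms just given.

Given $Q \to Q'$, suppose that a factorization $Q \to Z \to Q'$ has been constructed in arities less than $n$. Apply Lemma \ref{lem:factor-n} to the induced map from the pushout to obtain
\[ Q_n \amalg_{M_nQ} M_nZ \xrightarrow{\;l_n\;} Z_n \longrightarrow Q'_n. \]
This extends the factorization to arity $n$, and the resulting map $Z \to Q'$ lies in $\mathcal{R}$. Consider a lifting problem for $Q \to Z$ against a map $Y \to Y'$ in $\mathcal{R}$. A lift in arities less than $n$ determines a map $Q_n \amalg_{M_nQ} M_nZ \to Y_n$. To extend the lift to arity $n$ is to solve the resulting lifting problem for $l_n$ against $Y_n \to Y'_n$, which is possible by the choice of $l_n$.
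\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Define the cofibrations to be the maps with the left lifting property against trivial fibrations. The retract and two-out-of-three axioms are clear, and one lifting axiom holds by definition. Lemma \ref{lem:factor} provides limits, colimits and the factorization into a cofibration followed by a trivial fibration. Every object is fibrant by (S1).

Let $j: Q \to Z$ have the left lifting property against all fibrations. Then $j$ is a cofibration, and we claim that it is a $C$-equivalence. Lifting against $Q \to *$ gives $r: Z \to Q$ with $rj = 1$. The diagonal of $[0,1]$ makes $T \mapsto \Map([0,1]_+,Z(T))$ into a pre-cooperad, and evaluation at the endpoints is a fibration. A lift in the square
\[ \begin{CD}
 Q @>{\mathrm{const} \circ j}>> \Map([0,1]_+,Z) \\
 @V{j}VV @VVV \\
 Z @>{(jr,1)}>> Z \times Z
\end{CD} \]
shows that $j$ is termwise a homotopy equivalence, which proves the claim. Lemma \ref{lem:factor} therefore provides the second factorization as well.

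Finally, let $i$ be both a cofibration and a $C$-equivalence. Write $i = gj$ with $j$ as above and $g$ a fibration. Then $g$ is a trivial fibration by two-out-of-three, so $i$ lifts against $g$ and is a retract of $j$. Hence $i$ lifts against all fibrations, which is the remaining axiom.
\end{proof}

\end{document}
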